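\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Flux}{Flux}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemmaapp}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{defprop}[theorem]{Definition/Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Flux groups of closed multisymplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Ono's solution of the flux conjecture, the flux group of a closed
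symplectic manifold is discrete. Here we settle the corresponding question
for closed non-degenerate forms of arbitrary degree. We show that
discreteness holds for symplectic forms and volume forms only: in every other
degree and dimension in which non-degenerate forms exist there is a
counterexample, and it can be taken to have Darboux charts. We also determine
all possible flux groups. In each degree greater than two they are precisely
the finitely generated subgroups of real vector spaces. Finally, we exhibit a
closed 2-plectic six-manifold whose Hamiltonian diffeomorphisms form a proper
dense subgroup of the identity component of its automorphism group.
\end{abstract}

\subjclass[2020]{53D05; 58D05; 57S05}
\keywords{Multisymplectic geometry, flux conjecture, Hamiltonian diffeomorphisms}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Closed non-degenerate differential forms of higher degree play the same role
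in covariant field theory that symplectic forms play in mechanics. A manifold
carrying such a form $\omega$ of degree $n+1$ is called \emph{multisymplectic}
or \emph{$n$-plectic} \cite{BHR,CIL}. (See \cite{RW} for a survey.) Among the
vector fields $v$ that preserve $\omega$ one singles out the Hamiltonian ones,
for which $\iota_v\omega$ is exact. These are the symmetries that come from
observables \cite{Rogers}.

For diffeomorphisms, the difference between preserving $\omega$ and being
Hamiltonian is detected by the flux homomorphism, which goes back to Calabi
\cite{Calabi}. It takes values in the quotient of $H^n(M;\R)$ by the
\emph{flux group} $\Gamma_\omega$, the group of fluxes of loops of
automorphisms. For a closed symplectic manifold, the work of Banyaga
\cite{Banyaga} shows that $\Gamma_\omega$ is discrete exactly when the
Hamiltonian diffeomorphisms form a closed subgroup. The assertion that this is
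always so became known as the flux conjecture. After partial results, notably
those of Lalonde, McDuff and Polterovich \cite{LMP}, it was proved by Ono
\cite{Ono} using Floer theory. At the other extreme, for volume forms,
discreteness is elementary.

In this article we ask whether the flux conjecture holds in the degrees in
between, and we answer this question in every degree and every dimension.

\medskip

\noindent{\bf Summary of results.}
We first determine which groups occur as flux groups. They are always finitely
generated, and for each $n\geq 2$ there is no other restriction: every finitely
generated subgroup of a real vector space is the flux group of a closed
$n$-plectic manifold (theorem \ref{thm.realization}).

We then compute the identity component of the automorphism group of one
2-plectic six-manifold. In this example every element of the identity component
is a $C^\infty$-limit of Hamiltonian diffeomorphisms, although not every element
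is Hamiltonian (theorem \ref{thm.dense}).

Finally, we prove that the flux conjecture fails for closed $n$-plectic
manifolds of dimension $m$ whenever $n\geq 2$ and $m\geq n+3$
(theorem \ref{thm.range}). This covers all cases other than those of symplectic
forms and volume forms. It also fails on a simply connected manifold on which
the Hamiltonian diffeomorphisms act transitively
(proposition \ref{prop.simply-connected}).

\begin{remark}
For degenerate forms the question has an obvious negative answer. One can take
$(d\theta_1+\sqrt2\,d\theta_2)\wedge d\theta_3$ on $T^3$. Ono's theorem says
that in degree two non-degeneracy rules out such behavior. In higher degree,
non-degeneracy no longer implies the existence of Darboux charts, so one might
hope to save the theorem by assuming that they exist. The examples in the three
theorems above all have Darboux charts.
\end{remark}

\medskip

\noindent{\bf Motivation and perspective.}
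Flux homomorphisms and flux groups for closed forms of any degree are discussed
by Banyaga \cite{BanyagaBook} and by K\c{e}dra, Kotschick and Morita \cite{KKM}.
The latter authors derive vanishing theorems from the homotopy invariance of the
flux, which we also use, together with Gottlieb's theorem on self-maps of
aspherical spaces \cite{Gottlieb}. We are not aware of an earlier example of a
non-degenerate form on a closed manifold with non-discrete flux group.

Our arguments are elementary. The main examples are compact quotients of
subbundles of $\Lambda^nT^*Q$ with its canonical form, the standard local model
of multisymplectic geometry \cite{CIL,Martin}. What distinguishes $n\geq2$ from
$n=1$ is that an exact $n$-form on a closed manifold $Q$ need not have zeros.
Fiberwise translation by such a form is a Hamiltonian flow without stationary
points. After the fibers are compactified, it can wind densely in a torus of
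symmetries most of whose elements are not Hamiltonian. This requires the class
of $\omega$ to be irrational, so it does not happen for manifolds that admit a
prequantization (see proposition \ref{prop.periods}).

\subsection*{Notation and conventions.}
Manifolds are smooth and connected, and a closed manifold is a compact one
without boundary. Cohomology has real coefficients. We write $S^1=\R/\Z$ and
$T^r=\R^r/\Z^r$. A lattice in a vector space is always of full rank. Forms on a
factor of a product are identified with their pullbacks. Groups of
diffeomorphisms carry the $C^\infty$-topology, and isotopies are smooth and start
at the identity.

\section{Flux for closed forms of higher degree}

We collect here the general facts about flux that are needed later. In
\ref{sec.nplectic} we fix terminology, in \ref{sec.fluxgroup} we recall the
topological description of the flux group, and in \ref{sec.torus} we give the
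criterion by which we will recognize counterexamples.

\subsection{$n$-Plectic manifolds and their Hamiltonian diffeomorphisms}
\label{sec.nplectic}

\begin{definition}
Let $n\geq1$. An \emph{$n$-plectic manifold} is a manifold $M$ with a closed
$(n+1)$-form $\omega$ such that $\iota_v\omega\neq0$ for every non-zero tangent
vector $v$. It is \emph{flat} if each point has a chart, called a \emph{Darboux
chart}, in which the coefficients of $\omega$ are constant.
\end{definition}

\begin{remark}\label{rem.dimensions}
On a vector space of dimension $n+2$, every $(n+1)$-form is the contraction of
a volume form with a vector, and hence is degenerate. So an $n$-plectic manifold
either has dimension $n+1$, in which case $\omega$ is a volume form, or has
dimension at least $n+3$.
\end{remark}

An isotopy $(\phi_t)_{0\leq t\leq1}$ is generated by the vector fields $v_t$
defined by $\dot\phi_t=v_t\circ\phi_t$. By Cartan's formula it preserves $\omega$
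if and only if all the forms $\iota_{v_t}\omega$ are closed.

\begin{definition}
Let $(M,\omega)$ be a closed $n$-plectic manifold. We denote by $G(M,\omega)$
the group of endpoints $\phi_1$ of isotopies preserving $\omega$. Such an isotopy
is \emph{Hamiltonian} if all the forms $\iota_{v_t}\omega$ are exact. The
endpoints of Hamiltonian isotopies form the subgroup
$\Ham(M,\omega)\subseteq G(M,\omega)$.
\end{definition}

\subsection{The flux group}\label{sec.fluxgroup}

\begin{definition}
The \emph{flux} of an isotopy preserving $\omega$ is
\[
 \Flux(\phi_t)=\int_0^1[\iota_{v_t}\omega]\,dt\in H^n(M).
\]
The \emph{flux group} $\Gamma_\omega\subseteq H^n(M)$ consists of the fluxes of
those isotopies that are loops, i.e., that satisfy $\phi_1=\id$.
\end{definition}

The flux is unchanged by reparametrization, is additive under concatenation, and
changes sign under reversal. Hence $\Gamma_\omega$ is a group, and the fluxes of
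two isotopies with the same endpoint differ by an element of $\Gamma_\omega$.
Since Hamiltonian isotopies have zero flux, we obtain the implication
\begin{equation}\label{eq.obstruction}
 \phi_1\in\Ham(M,\omega)\quad\Longrightarrow\quad\Flux(\phi_t)\in\Gamma_\omega .
\end{equation}
The following is standard; compare \cite{BanyagaBook,KKM}.

\begin{proposition}\label{prop.periods}
Let $(M,\omega)$ be a closed $n$-plectic manifold.
\begin{enumerate}
\item The flux of a loop depends only on its class in $\pi_1(\Map(M,M),\id)$,
where $\Map(M,M)$ is the space of continuous self-maps of $M$.
\item The group $\Gamma_\omega$ is finitely generated.
\item If $[\omega]$ is a real multiple of an integral class, then $\Gamma_\omega$
is discrete. In particular, this holds if $\omega$ is a volume form.
\end{enumerate}
\end{proposition}

\begin{proof}
After reparametrization, a loop defines a smooth map
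$\Phi\colon S^1\times M\to M$, and
$\Phi^*\omega=\omega+dt\wedge\phi_t^*\iota_{v_t}\omega$. Each $\phi_t$ acts
trivially on cohomology. Therefore, for $c\in H_n(M;\Z)$,
\[
 \langle\Flux(\phi_t),c\rangle=\langle[\omega],\Phi_*([S^1]\times c)\rangle .
\]
This proves (1). It also shows that
$\Gamma_\omega\subseteq\Hom(H_n(M;\Z),\Pi)$, where $\Pi\subseteq\R$ is the group
of periods of $\omega$. Both $H_n(M;\Z)$ and $\Pi$ are finitely generated, which
gives (2). Under the hypothesis of (3) the group $\Pi$ is cyclic, so
$\Hom(H_n(M;\Z),\Pi)$ is discrete in $H^n(M)$.
\end{proof}

In degree two the hypothesis in (3) can be dropped.

\begin{theorem}[Ono \cite{Ono}]\label{thm.ono}
The flux group of a closed symplectic manifold is discrete.
\end{theorem}

\subsection{The flux of a torus action}\label{sec.torus}

Suppose that a torus $T=\mathfrak t/L$ acts on $M$ and preserves $\omega$. Write
$v_\xi$ for the vector field generated by $\xi\in\mathfrak t$. The isotopy
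$\exp(t\xi)$ has flux
\[
 F(\xi)=[\iota_{v_\xi}\omega].
\]
This defines a linear map $F\colon\mathfrak t\to H^n(M)$ with
$F(L)\subseteq\Gamma_\omega$.

\begin{definition}
The action is \emph{irrational} if $F(L)$ is not discrete.
\end{definition}

\begin{lemma}\label{lem.torus}
If a closed $n$-plectic manifold admits an irrational torus action, then
$\Gamma_\omega$ is not discrete and $\Ham(M,\omega)$ is not closed in
$G(M,\omega)$.
\end{lemma}

\begin{proof}
The first claim is clear. For the second, put $\mathfrak h=\ker F$. The elements
of $\exp\mathfrak h$ act by Hamiltonian diffeomorphisms. The closure of
$\exp\mathfrak h$ is a subtorus $T'$, whose Lie algebra $\mathfrak t'$ contains
$\mathfrak h$.

Suppose that $\mathfrak t'=\mathfrak h$. Then the image of $L$ in
$\mathfrak t/\mathfrak h$ is the kernel of the exponential map of the torus
$T/T'$, and so is discrete. Since $F$ induces an injective linear map on
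$\mathfrak t/\mathfrak h$, the group $F(L)$ is discrete as well, contrary to
assumption.

Thus $F(\mathfrak t')$ is a non-zero vector space. As $\Gamma_\omega$ is
countable, there is $\xi\in\mathfrak t'$ with $F(\xi)\notin\Gamma_\omega$. The
diffeomorphism $\exp\xi$ is a limit of Hamiltonian diffeomorphisms, and by
\eqref{eq.obstruction} it is not Hamiltonian.
\end{proof}

\section{Tori of closed forms and the realization of flux groups}

To a lattice of closed $n$-forms on a manifold $Q$ one can associate a closed
$(n+1)$-form on the product of $Q$ with a torus. We describe this form in
\ref{sec.canonical} and compute its flux group for a class of aspherical
manifolds $Q$. In \ref{sec.realization} we choose $Q$ and the lattice so as to
obtain a prescribed group.

\subsection{The $n$-plectic manifold of a lattice of closed forms}
\label{sec.canonical}

\begin{definition}
Let $Q$ be a closed manifold. A finite-dimensional vector space $E$ of closed
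$n$-forms on $Q$ is \emph{admissible} if, at every point $q\in Q$,
\begin{enumerate}
\item[(a)] the evaluation map $E\to\Lambda^nT_q^*Q$ is injective;
\item[(b)] no non-zero $u\in T_qQ$ satisfies $\iota_u\beta=0$ for all
$\beta\in E$.
\end{enumerate}
\end{definition}

\begin{defprop}\label{def.canonical}
Let $E$ be admissible and let $L\subset E$ be a lattice. Choose a basis
$(\beta_i)$ of $E$, and let $(\theta_i)$ be the dual linear coordinates. Then
\[
 M(Q,L)=Q\times E/L,\qquad \omega=\sum_i d\theta_i\wedge\beta_i
\]
is a closed $n$-plectic manifold, independent of the basis. The torus $E/L$ acts
on it by translations preserving $\omega$, and $F(\beta)=[\beta]$ for
$\beta\in E$.
\end{defprop}

\begin{proof}
The form $\omega$ is clearly closed, invariant, and independent of the basis.
A tangent vector is a pair $(u,\beta)\in T_qQ\oplus E$, and
\begin{equation}\label{eq.contraction}
 \iota_{(u,\beta)}\omega=\beta-\sum_i d\theta_i\wedge\iota_u\beta_i .
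\end{equation}
The two terms have different degrees in the $d\theta_i$. So if their difference
vanishes, then $\beta=0$ by (a) and $u=0$ by (b). Taking $u=0$ in
\eqref{eq.contraction} gives the formula for $F$.
\end{proof}

We identify $H^n(Q)$ with a subspace of $H^n(M(Q,L))$ by pullback.

\begin{proposition}\label{prop.aspherical}
If $Q$ is aspherical and $\pi_1(Q)$ has trivial center, then the flux group of
$M(Q,L)$ is
\[
 \Gamma_\omega=\{[\beta]\mid\beta\in L\}\subseteq H^n(Q).
\]
\end{proposition}

\begin{proof}
Gottlieb's theorem \cite{Gottlieb} states that, for an aspherical finite complex
$X$, evaluation at a base point is an isomorphism from $\pi_1(\Map(X,X),\id)$
onto the center of $\pi_1(X)$. The manifold $M=M(Q,L)$ is aspherical, and the
center of $\pi_1(M)=\pi_1(Q)\times L$ is $L$. Hence every loop in $\Map(M,M)$
based at the identity is homotopic to one of the translation loops
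$\exp(t\beta)$ with $\beta\in L$. By proposition \ref{prop.periods}(1) we get
$\Gamma_\omega=F(L)$.
\end{proof}

\begin{remark}
For $n=1$, condition (a) implies that $E$ contains no non-zero exact form,
because a function on $Q$ has a critical point. The map $F$ is then injective and
$F(L)$ is discrete, as it must be by theorem \ref{thm.ono}.
\end{remark}

\subsection{The realization theorem}\label{sec.realization}

Nowhere vanishing exact forms are supplied by the following solvmanifolds.

\begin{example}\label{ex.sol}
Let $B=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, with
eigenvalues $\mu>1$ and $\mu^{-1}$, and put $\kappa=\log\mu$. For $\ell\geq1$ let
$Q_\ell$ be the mapping torus of $B\oplus\dots\oplus B$ acting on $T^{2\ell}$.
In linear coordinates $y_1^\pm,\dots,y_\ell^\pm$ that diagonalize this matrix,
$Q_\ell$ is the quotient of $\R\times T^{2\ell}$ by
\[
 (x,y^+,y^-)\longmapsto(x+1,\mu^{-1}y^+,\mu y^-).
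\]
The forms $dx$ and $e_i^\pm=\mu^{\pm x}dy_i^\pm$ descend to a coframe on $Q_\ell$,
and
\begin{equation}\label{eq.structure}
 de_i^\pm=\pm\kappa\,dx\wedge e_i^\pm .
\end{equation}
The manifold $Q_\ell$ is aspherical, with fundamental group
$\Z^{2\ell}\rtimes\Z$. This group has trivial center, since $B$ has infinite
order and fixes no non-zero vector.

The functions $x$ and $\tilde y_i^\pm=\mu^{\pm x}y_i^\pm$ are local coordinates
on $Q_\ell$, and
\begin{equation}\label{eq.darboux}
 e_i^\pm\equiv d\tilde y_i^\pm\pmod{dx}.
\end{equation}
\end{example}

We can now prove the converse of proposition \ref{prop.periods}(2).

\begin{theorem}\label{thm.realization}
Let $n\geq2$, let $W$ be a real vector space, and let $A\subseteq W$ be a
finitely generated subgroup that spans $W$. Then there exist a closed flat
$n$-plectic manifold $(M,\omega)$ and an injective linear map
$j\colon W\to H^n(M)$ such that $j(A)=\Gamma_\omega$.
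\end{theorem}

\begin{proof}
Let $d=\dim W$, and let $r\geq d$ be the rank of the free abelian group $A$.
Choose $c\in\{2,3\}$ so that $r+c-d$ is even, and write $r+c-d=2s$. Then
$s\geq1$. Put $\ell=(n-1)s$. Let $P$ be a closed oriented hyperbolic
$n$-manifold; these exist for every $n\geq2$ by \cite{Borel}. The manifold
\[
 Q=Q_\ell\times P^d
\]
is aspherical, and its fundamental group has trivial center.

Partition $\{1,\dots,\ell\}$ into sets $I_1,\dots,I_s$ of size $n-1$, and define
\[
 \beta_a^\pm=dx\wedge\bigwedge_{i\in I_a}e_i^\pm,\qquad 1\leq a\leq s .
\]
By \eqref{eq.structure},
\[
 d\Bigl(\bigwedge_{i\in I_a}e_i^\pm\Bigr)=\pm(n-1)\kappa\,\beta_a^\pm ,
\]
so these $2s$ forms are exact. Let $E_0$ be their span. Let $E_1$ be the span of
the volume forms $\nu_1,\dots,\nu_d$ of the factors of $P^d$. By the K\"unneth
formula, $E_1$ injects into $H^n(Q)$.

In a suitable local coframe of $Q$, the forms $\beta_a^\pm$ and $\nu_b$ are
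distinct monomials, and every member of the coframe occurs in one of them.
Therefore $E=E_0\oplus E_1$ is admissible. By \eqref{eq.darboux}, the
$\beta_a^\pm$ have constant coefficients in the coordinates $x,\tilde y_i^\pm$.
Each $\nu_b$ has constant coefficients in volume-preserving coordinates on $P$.
Hence $M(Q,L)$ is flat for every lattice $L\subset E$.

It remains to choose $L$. Fix an isomorphism $W\cong E_1$, and let $j$ be its
composite with $E_1\to H^n(Q)$. The homomorphism $A\oplus\Z^c\to W$ that is the
inclusion on $A$ and zero on $\Z^c$ extends to a linear surjection
\[
 \rho\colon(A\oplus\Z^c)\otimes_\Z\R\longrightarrow W .
\]
Its kernel has dimension $r+c-d=\dim E_0$. So there is a linear isomorphism
$(A\oplus\Z^c)\otimes_\Z\R\cong E$ under which $\rho$ becomes the projection
$E\to E_1\cong W$. Let $L$ be the image of $A\oplus\Z^c$. It is a lattice in $E$,
and since the forms in $E_0$ are exact, $\{[\beta]\mid\beta\in L\}=j(A)$. By
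proposition \ref{prop.aspherical} this is the flux group of $M(Q,L)$.
\end{proof}

\section{A dense group of Hamiltonian diffeomorphisms}

Lemma \ref{lem.torus} produces some non-Hamiltonian limits of Hamiltonian
diffeomorphisms. We now show that the closure of $\Ham(M,\omega)$ can be the
whole of $G(M,\omega)$. For this we need an example in which $G(M,\omega)$ can be
computed completely.

\subsection{A compact quotient of a multicotangent bundle}\label{sec.six}

Let $Q=Q_1$ be the 3-manifold of example \ref{ex.sol}, with coframe
$dx,e^+,e^-$. Let $E$ be the span of the closed 2-forms
\[
 \beta^+=dx\wedge e^+,\qquad\beta^-=dx\wedge e^-,\qquad\nu=e^+\wedge e^- .
\]
They form a frame of $\Lambda^2T^*Q$, so $E$ is admissible. The first two are
exact. The third is not, as it restricts to an area form on the fiber $T^2$.
Since $1$ is not an eigenvalue of $B$, we have $b_1(Q)=1$. By Poincar\'e duality,
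$H^2(Q)=\R[\nu]$.

\begin{definition}\label{def.six}
Fix an irrational number $\lambda$. Let $L\subset E$ be the lattice generated by
$\nu$, $\lambda\nu+\beta^+$ and $\beta^-$. We set $M_6=M(Q,L)$, and we write
$\pi\colon M_6\to Q$ for the projection.
\end{definition}

Under the trivialization $Q\times E\cong\Lambda^2T^*Q$, the form
$\sum\theta_i\beta_i$ is the tautological 2-form, and $\omega$ is its
differential. In the standard coordinates on $\Lambda^2T^*Q$ this differential is
$\sum_{i<j}dp_{ij}\wedge dq_i\wedge dq_j$. So $M_6$ is flat. By proposition
\ref{prop.aspherical},
\begin{equation}\label{eq.gamma-six}
 \Gamma_\omega=F(L)=(\Z+\lambda\Z)[\nu].
\end{equation}
In particular the action of $E/L$ is irrational.

\subsection{Automorphisms as fiberwise translations}

Every 2-form $\beta$ on $Q$ can be written uniquely as $\sum b_i\beta_i$, where
$(\beta_i)$ is a basis of $E$ and the $b_i$ are functions on $Q$. We put
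$v_\beta=\sum b_i\,\partial/\partial\theta_i$, and we denote the time-one flow of
this vector field on $M_6$ by $\tau_\beta$. Then
\[
 \iota_{v_\beta}\omega=\pi^*\beta,\qquad
 \tau_{\beta+\beta'}=\tau_\beta\circ\tau_{\beta'} .
\]
Thus $\tau_\beta$ lies in $G(M_6,\omega)$ if $\beta$ is closed, and in
$\Ham(M_6,\omega)$ if $\beta$ is exact. Since $Q$ is connected and $L$ is
discrete, $\tau_\beta=\id$ if and only if $\beta\in L$.

\begin{proposition}\label{prop.translations}
The map $\beta\mapsto\tau_\beta$ induces an isomorphism
$\Omega^2_{\mathrm{cl}}(Q)/L\cong G(M_6,\omega)$.
\end{proposition}

\begin{proof}
Only surjectivity remains to be shown. Let $\phi_t$ be an isotopy preserving
$\omega$. By lemma \ref{lem.vertical} in the appendix, the subbundle $\ker d\pi$
is determined by $\omega$. The fibers of $\pi$ are connected, so $\phi_t$ covers
an isotopy $\psi_t$ of $Q$.

Let $\beta\in L$. The vector field $\phi_t^*v_\beta$ satisfies
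\[
 \iota_{\phi_t^*v_\beta}\omega=\phi_t^*\pi^*\beta=\pi^*\psi_t^*\beta ,
\]
so by non-degeneracy it equals $v_{\psi_t^*\beta}$. Its time-one flow is
conjugate to $\tau_\beta=\id$. Hence $\psi_t^*\beta\in L$, and by continuity in
$t$ we get $\psi_t^*\beta=\beta$. Since $L$ spans $E$, the isotopy $\psi_t$ fixes
every element of $E$. By lemma \ref{lem.rigid}, $\psi_t=\id$.

The vector field $v_t$ generating $\phi_t$ is therefore vertical, say
$v_t=\sum b_{i,t}\,\partial/\partial\theta_i$ with functions $b_{i,t}$ on $M_6$.
The form $\iota_{v_t}\omega=\sum b_{i,t}\beta_i$ is closed, so
$\sum db_{i,t}\wedge\beta_i=0$. Contracting with $\partial/\partial\theta_j$, and
using that the $\beta_i$ are pointwise independent, we find
$\partial b_{i,t}/\partial\theta_j=0$. Thus $v_t=v_{\gamma_t}$ for a smooth
family of closed 2-forms $\gamma_t$ on $Q$, and $\phi_1=\tau_\gamma$ with
$\gamma=\int_0^1\gamma_t\,dt$.
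\end{proof}

\begin{theorem}\label{thm.dense}
For the closed flat 2-plectic manifold $M_6$ of def.\ \ref{def.six}, the group
$\Ham(M_6,\omega)$ is a proper dense subgroup of $G(M_6,\omega)$, and
\[
 G(M_6,\omega)/\Ham(M_6,\omega)\cong\R/(\Z+\lambda\Z).
\]
\end{theorem}

\begin{proof}
Let $\beta$ be closed, and write $[\beta]=a[\nu]$. The isotopy $\tau_{t\beta}$
has flux $[\beta]$. So if $\tau_\beta$ is Hamiltonian, then $a\in\Z+\lambda\Z$ by
\eqref{eq.obstruction} and \eqref{eq.gamma-six}. Conversely, if
$a\in\Z+\lambda\Z$, then $\beta$ differs from an element of $L$ by an exact form,
and $\tau_\beta$ is Hamiltonian. Together with proposition
\ref{prop.translations} this identifies the quotient, which is non-trivial.

For arbitrary $a$, choose $a_k\in\Z+\lambda\Z$ converging to $a$. The
diffeomorphisms $\tau_{\beta+(a_k-a)\nu}$ are Hamiltonian by what was just shown,
and they converge to $\tau_\beta$ in the $C^\infty$-topology.
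\end{proof}

\section{The range of validity of the flux conjecture}

Theorem \ref{thm.realization} gives counterexamples in every degree greater than
two, but not in every dimension. We now fill in the remaining dimensions, first
for $n=2$ and then in general. We conclude with an example showing that the
failure is not caused by the fundamental group.

\subsection{The $n=2$ case}

Let $H$ be the Heisenberg nilmanifold, i.e., the quotient of $\R^3$ by the
transformations
\[
 (x,y,z)\longmapsto(x+a,\;y+b,\;z+c-ay),\qquad a,b,c\in\Z .
\]
The forms $dx$, $dy$ and $\zeta=dz+x\,dy$ descend to $H$, and
$d\zeta=dx\wedge dy$. Translation in $z$ defines a circle action on $H$ that
preserves all three.

\begin{proposition}\label{prop.odd}
Let $g\geq0$ and let $\lambda$ be irrational. Denote the coordinates on
$T^{2+2g}$ by $p,q,p_1,q_1,\dots,p_g,q_g$. Then
\[
 \omega=dx\wedge\Bigl(dy\wedge dp+dq\wedge(\zeta+\lambda\,dp)
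        +\sum_{i=1}^g dq_i\wedge dp_i\Bigr)
\]
is a flat 2-plectic form on the closed manifold $M_{5+2g}=H\times T^{2+2g}$. The
action of $T^2$ by translation in $z$ and $p$ is irrational.
\end{proposition}

\begin{proof}
Replace the local coordinate $z$ by $z'=z+xy+\lambda p$. Then
$dz'\equiv\zeta+\lambda\,dp$ modulo $dx$, so $\omega=dx\wedge\sigma$ with
\[
 \sigma=dy\wedge dp+dq\wedge dz'+\sum_i dq_i\wedge dp_i .
\]
Hence $\omega$ has constant coefficients in these charts, and in particular it is
closed. For $u\in\ker dx$ we have, in the same charts,
$\iota_{a\partial_x+u}\omega=a\sigma-dx\wedge\iota_u\sigma$. As $\sigma$ is
symplectic on $\ker dx$, this vanishes only if $a=0$ and $u=0$.

In the original coordinates, the generators of the action satisfy
\[
 \iota_{\partial_z}\omega=dx\wedge dq,\qquad
 \iota_{\partial_p}\omega=d\zeta+\lambda\,dx\wedge dq .
\]
The class $[dx\wedge dq]$ is non-zero by the K\"unneth formula. Therefore
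$F(\Z^2)=(\Z+\lambda\Z)[dx\wedge dq]$ is not discrete.
\end{proof}

\subsection{The general case}

\begin{lemma}\label{lem.products}
Let $(M,\omega)$ be a closed flat $n$-plectic manifold with an irrational torus
action. Then
\begin{enumerate}
\item $(M\times T^{n+1},\;\omega+dt_0\wedge\dots\wedge dt_n)$ is a flat
$n$-plectic manifold;
\item $(M\times S^1,\;\omega\wedge dt)$ is a flat $(n+1)$-plectic manifold.
\end{enumerate}
In both cases the action on the first factor is irrational.
\end{lemma}

\begin{proof}
Products of Darboux charts with linear charts give constant coefficients. In (1),
the contraction with a tangent vector $(v,w)$ is the sum of an $n$-form from each
factor. It vanishes only if both do, and then $v=0$ and $w=0$. In (2), the
contraction with $v+a\partial_t$ is
$\iota_v\omega\wedge dt+(-1)^{n+1}a\,\omega$, which vanishes only if $a=0$ and
$v=0$.

The new map $F$ is the old one followed by pullback in case (1), and by the cross
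product with $[dt]$ in case (2). Both are injective linear maps, so the image of
the lattice is still not discrete.
\end{proof}

\begin{theorem}\label{thm.range}
Let $n\geq1$ and $m$ be such that $n$-plectic manifolds of positive dimension $m$
exist. Every closed $n$-plectic manifold of dimension $m$ has discrete flux group
if and only if $n=1$ or $m=n+1$.

More precisely, for all $n\geq2$ and $m\geq n+3$ there is a closed flat
$n$-plectic manifold $(M,\omega)$ of dimension $m$ such that $\Gamma_\omega$ is
not discrete and $\Ham(M,\omega)$ is not closed in $G(M,\omega)$.
\end{theorem}

\begin{proof}
Discreteness holds for $n=1$ by theorem \ref{thm.ono}, and for $m=n+1$ by
proposition \ref{prop.periods}(3). By remark \ref{rem.dimensions}, in all other
cases $n\geq2$ and $m\geq n+3$. By lemma \ref{lem.torus} it is enough to find, for
each such pair, a closed flat example with an irrational torus action.

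For $n=2$, proposition \ref{prop.odd} and def.\ \ref{def.six} give examples in
dimensions $5$, $6$ and $7$. Repeated use of lemma \ref{lem.products}(1) then
gives examples in every dimension $m\geq5$. For general $n$, start with a
2-plectic example of dimension $m-n+2\geq5$, and apply lemma
\ref{lem.products}(2) exactly $n-2$ times.
\end{proof}

\subsection{A simply connected homogeneous example}

For $i=1,2,3$ let $\alpha_i$ be the standard connection form of the Hopf
fibration on the $i$-th factor of $(S^3)^3$, normalized to have period one on the
fibers. Its curvature $\sigma_i=d\alpha_i$ is an area form on the $i$-th factor
of $(S^2)^3$. Let $N$ be the quotient of $(S^3)^3$ by the diagonal Hopf action.
It is a closed simply connected 8-manifold. It is also a principal $T^2$-bundle
over $(S^2)^3$, with connection forms $\eta_2=\alpha_2-\alpha_1$ and
$\eta_3=\alpha_3-\alpha_1$.

\begin{proposition}\label{prop.simply-connected}
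Let $\lambda$ be irrational. The form
\[
 \omega=\eta_2\wedge(\sigma_1+\sigma_2)+\lambda\,\eta_3\wedge(\sigma_1+\sigma_3)
\]
is 2-plectic, and $\Ham(N,\omega)$ acts transitively on $N$. The flux group is not
discrete, and $\Ham(N,\omega)$ is not closed in $G(N,\omega)$.
\end{proposition}

\begin{proof}
We have $d\omega=(\sigma_2^2-\sigma_1^2)+\lambda(\sigma_3^2-\sigma_1^2)=0$. Let
$X_2,X_3$ be the generators of the $T^2$-action dual to $\eta_2,\eta_3$. For
$v=aX_2+bX_3+u$ with $u$ horizontal,
\[
 \iota_v\omega=a(\sigma_1+\sigma_2)+\lambda b(\sigma_1+\sigma_3)
 -\eta_2\wedge\iota_u(\sigma_1+\sigma_2)
 -\lambda\,\eta_3\wedge\iota_u(\sigma_1+\sigma_3).
\]
If this vanishes, then $a=b=0$ and all three components of $u$ are zero. So
$\omega$ is 2-plectic.

The group $SU(2)^3$ acts transitively on $N$ and preserves $\omega$. If two vector
fields $v$ and $w$ preserve $\omega$, then
$\iota_{[v,w]}\omega=d\,\iota_v\iota_w\omega$ is exact. Since $\mathfrak{su}(2)^3$
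is spanned by commutators and $SU(2)^3$ is connected, the action is by
Hamiltonian diffeomorphisms.

Each $\sigma_i$ is the curvature of a connection on the circle bundle
$(S^3)^3\to N$. So the three forms represent the same class $e\in H^2(N)$, and
$e\neq0$ by the Gysin sequence, because $H^1((S^3)^3)=0$. Hence $F(X_2)=2e$ and
$F(X_3)=2\lambda e$. The $T^2$-action is therefore irrational, and lemma
\ref{lem.torus} applies.
\end{proof}

\appendix

\section{Two rigidity lemmas for $M_6$}

In this appendix we prove the two facts used in proposition
\ref{prop.translations}. The notation is that of section \ref{sec.six}.

\begin{lemmaapp}\label{lem.vertical}
A tangent vector $v$ of $M_6$ lies in $\ker d\pi$ if and only if
$\iota_v\omega\wedge\iota_v\omega=0$.
\end{lemmaapp}

\begin{proof}
Write $v=(u,\beta)\in T_qQ\oplus E$. If $u=0$, then $\iota_v\omega=\beta$ is a
2-form on a three-dimensional space, and its square is zero.

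If $u\neq0$, choose a basis $f_1,f_2,f_3$ of $T_q^*Q$ with $f_1(u)=1$ and
$f_2(u)=f_3(u)=0$. Since $E\to\Lambda^2T_q^*Q$ is an isomorphism, there is a basis
$h_1,h_2,h_3$ of $E^*$ such that, at the given point,
\[
 \omega=h_1\wedge f_2\wedge f_3+h_2\wedge f_3\wedge f_1+h_3\wedge f_1\wedge f_2 .
\]
Then $\iota_v\omega=\beta+h_2\wedge f_3-h_3\wedge f_2$. The part of its square
that is quadratic in the $h_i$ is $-2\,h_2\wedge f_3\wedge h_3\wedge f_2$, which
is non-zero.
\end{proof}

\begin{lemmaapp}\label{lem.rigid}
An isotopy $\psi_t$ of $Q$ that preserves $\beta^+$, $\beta^-$ and $\nu$ is
constant.
\end{lemmaapp}

\begin{proof}
Let $C$ be the matrix of $\psi_t^*$ at some point, with respect to the coframe
$dx,e^+,e^-$. By hypothesis $\Lambda^2C=1$. For a $3\times3$ matrix this means
$(\det C)\,C^{-1}=1$. So $C$ is a scalar matrix, and then $C=\pm1$. By continuity
in $t$ we have $C=1$. Thus $\psi_t$ preserves the coframe.

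Let $u$ be the vector field generating the isotopy at a given time, and put
$a=dx(u)$ and $b_\pm=e^\pm(u)$. By Cartan's formula and \eqref{eq.structure},
\[
 0=\mathcal L_u\,dx=da,\qquad
 0=\mathcal L_ue^\pm=db_\pm\pm\kappa\,(a\,e^\pm-b_\pm\,dx).
\]
The first equation says that $a$ is constant. At a point where $b_\pm$ attains its
maximum or its minimum, the second equation gives $a=0$ and $b_\pm=0$. Hence $a$,
$b_+$ and $b_-$ vanish identically, and $u=0$.
\end{proof}

\end{document}
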